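\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{Corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vphi}{\varphi}

\title{An energy approach to local causality for $C^{1,1}$-Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof that for a $C^{1,1}$-Lorentzian
metric the local chronological and causal futures of a point are the images of
the corresponding tangent cones under the exponential map. The method is to
compare the energy of a causal curve with that of the geodesic joining its
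endpoints, after the two have been given the same time coordinate.
\end{abstract}

\section{Introduction}

Space-times in which the matter density jumps, as it may at the surface of a
star, lead to metrics whose first derivatives are only locally Lipschitz. For
such $C^{1,1}$-metrics a geodesic is still determined by its initial data, but
the exponential map is in general merely Lipschitz. This affects the first step
of causality theory, namely the identities
\[
 I^+(p,U)=\exp_p(I^+(0)\cap\tilde U),\qquad
 J^+(p,U)=\exp_p(J^+(0)\cap\tilde U)
\]
for small normal neighbourhoods $U=\exp_p(\tilde U)$ of a point $p$. Their
classical proof (\cite[Ch.\ 5]{ON83}, \cite[Prop.\ 2.4.5]{C}) goes through the
Gauss Lemma, and so requires differentiating $\exp_p$.

Two independent proofs for $C^{1,1}$-metrics appeared in 2013. Kunzinger,
Steinbauer, Stojkovi\'c and Vickers \cite[Th.\ 3.9]{KSSV} deduce the result from
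its smooth counterpart. They use the cone-adapted regularisations and the theory
of causally plain metrics of Chru\'sciel and Grant \cite{CG}, together with
uniform estimates on the approximating exponential maps, obtained in \cite{KSS}
by comparison geometry. Minguzzi \cite[Th.\ 3, 5, 6]{M} stays closer to the
classical argument. He proves strong differentiability of the exponential map by
analysing the Picard iteration, establishes a Gauss Lemma in this regularity, and
derives the causal statements from it. His results also cover Finsler
space-times, which we do not consider. A third route is now available: one may
construct maximal curves by a limit curve argument (\cite[Sec.\ 2.2]{SS}) and
apply the theorem of Lange, Lytchak and S\"amann \cite{LLS} that they are
geodesics.

The purpose of this note is to show that all these tools can be replaced by one
inequality. Let $\alpha$ be a future-directed causal curve from $p$ to
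$\exp_p(v)$ and let $\gamma_v(t)=\exp_p(tv)$. In a smooth chart, pass to the
reparametrisation $\sigma$ of $\alpha$ that has the same time coordinate as
$\gamma_v$. Then $\sigma-\gamma_v$ is purely spatial, and on spatial vectors the
metric is positive definite. Taylor's formula therefore gives
\[
 g_p(v,v)+\frac14\int_0^1|\sigma'-\gamma_v'|^2\,dt
 \ \le\ \int_0^1 g(\sigma',\sigma')\,dt\ \le\ 0 .
\]
Hence $v$ is causal, it is timelike if $\alpha$ is, and it can be null only if
$\sigma=\gamma_v$. The argument involves no Gauss Lemma, no approximation of the
metric or of the curve, and no push-up principle, and the vertex of the cone needs
no separate treatment. Beyond the calculus of Lipschitz functions of one variable
we use only the contraction principle and the Lipschitz dependence of solutions
of ODEs on their initial data.

Several ingredients are known. The bi-Lipschitz property of $\exp_p$ is due to
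\cite{KSS,M}. We include a short proof, which follows the idea of \cite{M} that
$\exp_p$ is a small Lipschitz perturbation of the identity. Absorbing the
remainder in the expansion of an action by a Poincar\'e inequality is a classical
way of showing that short extremals minimise. That the Lorentzian energy is
positive in spatial and negative in temporal directions underlies the saddle
point methods for geodesic connectedness, see \cite{BFM,CS}. What we add is the
observation that every causal curve becomes a purely spatial variation of the
geodesic once it is suitably parametrised, so that these facts already determine
the local causal structure. We are not aware of an earlier proof along these
lines.

Section \ref{tech} contains the two estimates we need, both valid in any
signature. The main result, Theorem \ref{main}, is proved in Section \ref{caus}.
In Section \ref{further} we read off from the same inequality that causal curves
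ending on the light cone are null geodesics and that radial geodesics maximise
length.

\section{Variational techniques}\label{tech}

Let $g$ be a $C^{1,1}$-pseudo-Riemannian metric on a smooth $n$-manifold $M$ and
let $p\in M$. By means of a smooth chart we identify a neighbourhood of $p$ with
an open ball $B\subseteq\R^n$ centred at $p=0$, and all tangent spaces over $B$
with $\R^n$. We write $|\cdot|$ for the Euclidean norm and for the induced norms
of multilinear maps. Shrinking $B$, we may fix $K$ such that $g$, its coordinate
derivative $Dg$ and the Christoffel map $\Gamma$ are all bounded by $K$ and
$K$-Lipschitz on $B$.

Let $\gamma_v$ denote the solution of $\gamma''=-\Gamma_\gamma(\gamma',\gamma')$
with $\gamma(0)=p$ and $\gamma'(0)=v$, so that $\gamma_v(t)=\exp_p(tv)$. It is of
class $C^2$, and $g(\gamma_v',\gamma_v')$ is constant. In Euler--Lagrange form
the geodesic equation reads
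$(2g_{ij}(\gamma)(\gamma^j)')'=\partial_ig_{jk}(\gamma)(\gamma^j)'(\gamma^k)'$.
Thus for a geodesic $\gamma$ and any Lipschitz function $h$ with values in $\R^n$
we have, almost everywhere,
\begin{equation}\label{EL}
 \frac{d}{dt}\,2g_\gamma(\gamma',h)
 =(D_hg)_\gamma(\gamma',\gamma')+2g_\gamma(\gamma',h').
\end{equation}
For $r>0$ we put $\tilde U:=\{v\in T_pM\mid |v|<r\}$.

\begin{Lemma}\label{exp}
If $r$ is sufficiently small, then for all $v,w\in\tilde U$ the geodesics
$\gamma_v,\gamma_w$ exist in $B$ on $[0,1]$ and satisfy
\begin{equation}\label{close}
 |\gamma_v'(t)-\gamma_w'(t)-(v-w)|\le\tfrac18|v-w|\qquad(0\le t\le1).
\end{equation}
Moreover, $U:=\exp_p(\tilde U)$ is open, $\exp_p:\tilde U\to U$ is a bi-Lipschitz
homeomorphism, and as $r\to0$ the sets $U$ form a neighbourhood basis of $p$.
\end{Lemma}

\begin{proof}
As a first order system the geodesic equation has a locally Lipschitz right hand
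side, and $\gamma_0$ is constant. By the Picard--Lindel\"of theorem and
Gronwall's inequality there is a constant $C$ such that for all small $v,w$ the
solutions exist in $B$ on $[0,1]$ and
$|\gamma_v-\gamma_w|+|\gamma_v'-\gamma_w'|\le C|v-w|$. Taking $w=0$ shows that
$|\gamma_v'|\le Cr$ for $v\in\tilde U$. Inserting these bounds into the equation,
we find
\begin{align*}
 |\gamma_v''-\gamma_w''|
 &\le K|\gamma_v-\gamma_w|\,|\gamma_v'|^2
   +K(|\gamma_v'|+|\gamma_w'|)\,|\gamma_v'-\gamma_w'|\\
 &\le K(C^3r^2+2C^2r)\,|v-w|\le\tfrac18|v-w|
\end{align*}
for small $r$. One integration gives \eqref{close}. A second one shows that
$\exp_p-\mathrm{id}$ is $\frac18$-Lipschitz on $\tilde U$, whence
\[
 \tfrac78|v-w|\le|\exp_p(v)-\exp_p(w)|\le\tfrac98|v-w|.
\]
If the closed ball of radius $\delta$ about $v$ lies in $\tilde U$ and
$|q-\exp_p(v)|\le\frac78\delta$, then $w\mapsto q+w-\exp_p(w)$ is a contraction
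of that ball into itself, and $\exp_p$ maps its fixed point to $q$. So $U$ is
open. Finally, $U$ lies in the ball of radius $\frac98r$ about $p$.
\end{proof}

The energy of a Lipschitz curve $\sigma:[0,1]\to B$ is
$E(\sigma):=\int_0^1g_\sigma(\sigma',\sigma')\,dt$. In particular,
$E(\gamma_v)=g_p(v,v)$. We now expand $E$ about $\gamma_v$.

\begin{Lemma}\label{taylor}
If $r$ is sufficiently small, then for every $v\in\tilde U$ and every Lipschitz
curve $\sigma:[0,1]\to B$ with $\sigma(0)=p$ we have, with $h:=\sigma-\gamma_v$,
\[
 E(\sigma)=g_p(v,v)+2g_{\gamma_v(1)}(\gamma_v'(1),h(1))
 +\int_0^1g_\sigma(h',h')\,dt+R,
 \qquad |R|\le\frac14\int_0^1|h'|^2\,dt.
\]
\end{Lemma}

\begin{proof}
Write $\gamma=\gamma_v$. Substituting $\sigma'=\gamma'+h'$ and using \eqref{EL},
we obtain almost everywhere
\[
 g_\sigma(\sigma',\sigma')
 =g_\gamma(\gamma',\gamma')+\frac{d}{dt}\,2g_\gamma(\gamma',h)
  +g_\sigma(h',h')+\rho,
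\]
where
\[
 \rho:=\big(g_\sigma-g_\gamma-(D_hg)_\gamma\big)(\gamma',\gamma')
       +2(g_\sigma-g_\gamma)(\gamma',h').
\]
As $h(0)=0$, integration gives the stated formula with $R=\int_0^1\rho\,dt$. Now
$g$ and $Dg$ are $K$-Lipschitz on the convex set $B$, and $|\gamma'|\le2r$ by
\eqref{close} with $w=0$. Hence
\[
 |\rho|\le4Kr^2|h|^2+4Kr\,|h|\,|h'|.
\]
Since $\sup|h|\le\|h'\|_{L^1}\le\|h'\|_{L^2}$, it follows that
$|R|\le4K(r^2+r)\|h'\|_{L^2}^2$, and it suffices to require
$4K(r^2+r)\le\frac14$.
\end{proof}

We shall not need the Gauss Lemma (\cite[Th.\ 5]{M}, \cite[Th.\ 2.7]{KSSV}), but
we note in passing that it follows at once.

\begin{Corollary}
If $\exp_p$ is differentiable at $v\in\tilde U$, as it is for almost all $v$ by
Rademacher's theorem, then $g(T_v\exp_p(v),T_v\exp_p(w))=g_p(v,w)$ for all
$w\in T_pM$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{taylor} to $\sigma=\gamma_{v+sw}$ with $s$ small. By
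\eqref{close} we have $|h'|\le2|s||w|$, so
\[
 g_p(v+sw,v+sw)=g_p(v,v)
 +2g_{\gamma_v(1)}\big(\gamma_v'(1),\exp_p(v+sw)-\exp_p(v)\big)+O(s^2).
\]
Differentiate at $s=0$ and use $\gamma_v'(1)=T_v\exp_p(v)$.
\end{proof}

\section{Local causality theory}\label{caus}

From now on $g$ is a time-oriented $C^{1,1}$-Lorentzian metric of signature
$(-+\dots+)$. Causal vectors are non-zero by convention. A normal neighbourhood
of $p$ is an open set onto which $\exp_p$ maps an open star-shaped neighbourhood
of $0\in T_pM$ by a bi-Lipschitz homeomorphism.

\begin{definition}
A Lipschitz curve $\alpha:[0,1]\to M$ is future-directed causal (resp.\ timelike)
if $\alpha'$ is future-directed causal (resp.\ timelike) almost
everywhere.\footnote{In \cite{KSSV} the condition is imposed wherever $\alpha'$
exists. Our proof covers that convention too: the inclusions `$\subseteq$' below
are shown for the larger class of curves, and the reverse inclusions use only
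geodesics.} For $p\in A\subseteq M$, the set $I^+(p,A)$ consists of the endpoints
of future-directed timelike curves in $A$ starting at $p$. The set $J^+(p,A)$
consists of $p$ and the endpoints of future-directed causal curves in $A$
starting at $p$. By $I^+(0)\subseteq T_pM$ we denote the open cone of
future-directed timelike vectors, and by $J^+(0)$ its closure.
\end{definition}

We choose the chart $(x^0,\dots,x^{n-1})$ of Section \ref{tech} so that
$g_p=\mathrm{diag}(-1,1,\dots,1)$ and $\partial_0$ is future-directed at $p$, and
we take $B$ so small that $|g_x-g_p|\le\frac12$ for $x\in B$. Then $\partial_0$
is future-directed timelike throughout $B$, and
$g_x(X,X)\ge\frac12|X|^2-2(X^0)^2$ for all $X$. In particular $X^0$ does not
vanish on causal vectors, so it is positive on the future-directed ones. Thus at
every point of $B$,
\begin{align}
 |X|&\le2X^0&&\text{if $X$ is future-directed causal},\label{cone}\\
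 g(X,X)&\ge\tfrac12|X|^2&&\text{if $X^0=0$}.\label{space}
\end{align}
Let $r$ be any radius small enough for Lemmas \ref{exp} and \ref{taylor}, and let
$\tilde U$, $U$ be the corresponding sets.

\begin{Proposition}\label{key}
Let $v\in\tilde U$ and let $\alpha:[0,1]\to B$ be a future-directed causal
(resp.\ timelike) curve from $p$ to $q=\exp_p(v)$. Then $v^0>0$, and there is an
increasing Lipschitz homeomorphism $\vphi$ of $[0,1]$ such that
$\sigma:=\alpha\circ\vphi^{-1}$ is a future-directed causal (resp.\ timelike)
curve with
\begin{equation}\label{ineq}
 g_p(v,v)+\frac14\int_0^1|\sigma'-\gamma_v'|^2\,dt\le E(\sigma).
\end{equation}
\end{Proposition}

\begin{proof}
We first check that $x^0$ increases along both curves. By \eqref{cone},
$0<|\alpha'|\le2(\alpha^0)'$ almost everywhere. Hence $\alpha^0$ is strictly
increasing and
\begin{equation}\label{lip}
 |\alpha(b)-\alpha(a)|\le2|\alpha^0(b)-\alpha^0(a)|\qquad(a,b\in[0,1]).
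\end{equation}
In particular $0<|q|\le2q^0$, and so $v\ne0$. By \eqref{close} with $w=0$, both
$\gamma_v'(t)$ and $q=\int_0^1\gamma_v'\,dt$ lie within $\frac18|v|$ of $v$.
Therefore
\[
 (\gamma_v^0)'(t)\ge q^0-\tfrac14|v|\ge\tfrac12|q|-\tfrac14|v|
 \ge\tfrac7{16}|v|-\tfrac14|v|>0 .
\]
Thus $v^0>0$, and $\gamma_v^0:[0,1]\to[0,q^0]$ is a $C^1$-diffeomorphism.

Now $\vphi:=(\gamma_v^0)^{-1}\circ\alpha^0$ is an increasing Lipschitz
homeomorphism of $[0,1]$, and $\sigma=\alpha\circ\vphi^{-1}$ satisfies
$\sigma^0=\gamma_v^0$. Together with \eqref{lip} this shows that $\sigma$ is
Lipschitz. Whenever $\alpha'(s)$ exists and is future-directed causal,
$\vphi'(s)$ exists and is positive, so $\sigma'(\vphi(s))=\alpha'(s)/\vphi'(s)$.
Being Lipschitz, $\vphi$ maps sets of measure zero to sets of measure zero. Hence
$\sigma'$ is future-directed causal (resp.\ timelike) almost everywhere.

Finally, $h=\sigma-\gamma_v$ satisfies $h(1)=0$ and $h^0\equiv0$. By Lemma
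\ref{taylor} and \eqref{space},
\[
 E(\sigma)\ge g_p(v,v)+\frac12\int_0^1|h'|^2\,dt-\frac14\int_0^1|h'|^2\,dt,
\]
which is \eqref{ineq}.
\end{proof}

We can now prove our main result, which is \cite[Th.\ 3.9]{KSSV}.

\begin{Theorem}\label{main}
Every point $p$ of a space-time with a $C^{1,1}$-metric has a basis of normal
neighbourhoods $U$, with $\exp_p:\tilde U\to U$ a bi-Lipschitz homeomorphism, for
which
\begin{gather*}
 I^+(p,U)=\exp_p(I^+(0)\cap\tilde U),\qquad
 J^+(p,U)=\exp_p(J^+(0)\cap\tilde U),\\
 \partial I^+(p,U)=\partial J^+(p,U)=\exp_p(\partial I^+(0)\cap\tilde U),
\end{gather*}
boundaries of subsets of $U$ being taken relative to $U$. In particular,
$I^+(p,U)$ is open and $J^+(p,U)$ is closed in $U$.
\end{Theorem}

\begin{proof}
By Lemma \ref{exp}, the sets $U$ chosen above form a basis of normal
neighbourhoods of $p$. We prove the first two identities together.

$(\supseteq)$ Let $v\in\tilde U$ be future-directed causal (resp.\ timelike). The
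geodesic $\gamma_v$ runs in $U$ from $p$ to $\exp_p(v)$. Its velocity is
continuous, nowhere zero, and satisfies $g(\gamma_v',\gamma_v')=g_p(v,v)$, so it
remains future-directed causal (resp.\ timelike). Also
$\exp_p(0)=p\in J^+(p,U)$.

$(\subseteq)$ The point $p$ is the image of $0\in J^+(0)$. Let $\alpha$ be a
future-directed causal curve in $U$ from $p$ to $\exp_p(v)$, where
$v\in\tilde U$. Prop.\ \ref{key} gives $v^0>0$ and $g_p(v,v)\le E(\sigma)\le0$,
so $v\in J^+(0)$. If $\alpha$ is timelike then $E(\sigma)<0$, so $v\in I^+(0)$.

The remaining claims follow because $\exp_p:\tilde U\to U$ is a homeomorphism,
$\tilde U$ is open, and the open cone $I^+(0)$ has the same boundary as the
closed cone $J^+(0)$.
\end{proof}

\begin{remark}
The conclusion holds for every sufficiently small normal neighbourhood
$W=\exp_p(\tilde W)$ of $p$, and thus for all small totally normal ones. Indeed,
choose $r$ such that Lemma \ref{exp} also applies to $2r$. By injectivity, no
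vector of norm $r$ is then mapped into $U$. As $\tilde W$ is star-shaped,
$W\subseteq U$ therefore implies $\tilde W\subseteq\tilde U$, and the proof above
applies to $\tilde W$ and $W$ without change.
\end{remark}

\section{Further consequences}\label{further}

So far we have discarded the integral on the left of \eqref{ineq}. Retaining it
yields two more basic facts of local causality, cf.\ \cite[Cor.\ 3.11]{KSSV} and
\cite[Th.\ 6]{M}. In both, $\alpha$ is a future-directed causal curve in $U$ from
$p$ to $\exp_p(v)$, where $v\in\tilde U$, and $\sigma$, $\vphi$ are as in Prop.\
\ref{key}.

\begin{Corollary}
If $\alpha(1)\in\partial J^+(p,U)$, then $\gamma_v$ is a null geodesic,
$\alpha=\gamma_v\circ\vphi$, and $\alpha$ is contained in $\partial J^+(p,U)$.
\end{Corollary}

\begin{proof}
By Th.\ \ref{main} we have $g_p(v,v)=0$. Since $E(\sigma)\le0$, \eqref{ineq}
forces $\sigma=\gamma_v$. Moreover $\gamma_v(t)=\exp_p(tv)$ with
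$tv\in\partial I^+(0)\cap\tilde U$.
\end{proof}

Consequently $\alpha$ ends in $I^+(p,U)$ unless it is a reparametrised null
geodesic, which is the local push-up principle. Next, let
$L(\alpha):=\int_0^1\sqrt{-g(\alpha',\alpha')}\,ds$ denote the Lorentzian length.

\begin{Corollary}\label{max}
We have
\[
 L(\alpha)^2+\frac14\int_0^1|\sigma'-\gamma_v'|^2\,dt\le L(\gamma_v)^2 .
\]
In particular $L(\alpha)\le L(\gamma_v)$, with equality only if
$\alpha=\gamma_v\circ\vphi$.
\end{Corollary}

\begin{proof}
The substitution $t=\vphi(s)$ and the Cauchy--Schwarz inequality give
$L(\alpha)^2=L(\sigma)^2\le-E(\sigma)$, while $L(\gamma_v)^2=-g_p(v,v)$. Now
apply \eqref{ineq}.
\end{proof}

The Lipschitz continuity of $Dg$ was used in Lemma \ref{exp} and in the quadratic
bound on $\rho$ in Lemma \ref{taylor}. It cannot be relaxed to H\"older
continuity in Cor.\ \ref{max}: for each $0<\lambda<1$, a Lorentzian version of an
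example of Hartman and Wintner provides a $C^{1,\lambda}$-metric with a timelike
geodesic no segment of which is maximising (\cite[Sec.\ 2.2]{SS}).

\end{document}
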